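\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sd}{\mathsf{d}}
\allowdisplaybreaks

\title[A short proof of the mean curvature interface limit]
{A short proof of the mean curvature interface limit\\
for Glauber+Zero-range particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We give a short proof of the theorem of El Kettani, Funaki, Hilhorst, Park and
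Sethuraman that a Glauber+Zero-range particle system with a fast bistable
reaction separates into two phases whose interface moves by mean curvature.
The main step is a static `Boltzmann-Gibbs' inequality, proved by solving a
one-site Stein equation and moving a single particle. It needs no spectral gap,
equivalence of ensembles or local limit theorem. The sharp interface limit of
the associated Allen-Cahn equation with nonlinear diffusion is proved as well,
with explicit barriers. As a by-product, the spectral gap hypothesis of the
theorem is removed, and the reaction may be speeded up by a factor
$\delta\log N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We revisit the derivation of motion by mean curvature from Glauber+Zero-range
processes on the tori $\T^d_N=(\Z/N\Z)^d$, $d\ge2$, due to El Kettani, Funaki,
Hilhorst, Park and Sethuraman \cite{EFHPS1}. Their proof has three substantial
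parts: a quantitative Boltzmann-Gibbs principle, Schauder estimates for
quasilinear discrete equations \cite{FS}, and a sharp interface limit
\cite{EFHPS2} which is then transferred to the lattice. Our aim is a short,
complete proof that uses none of these results.

\subsection{Allen-Cahn equations and motion by mean curvature}

Let $\fa$ be increasing and let $f$ be bistable, with stable zeros
$\alpha_-<\alpha_+$. For large $K$, a solution of
\begin{equation}\label{AC}
\partial_t u=\Delta\fa(u)+Kf(u),\qquad t>0,\ v\in\T^d=(\R/\Z)^d,
\end{equation}
soon takes values near $\alpha_\pm$ outside a thin layer. If
$\int_{\alpha_-}^{\alpha_+}f\fa'\,du=0$, the layer converges as $K\to\infty$ to a
hypersurface $\Ga_t$ whose normal velocity is a multiple of its mean curvature.
This is classical for $\fa(u)=u$; see \cite{Chen,ESS,AHM}. For nonlinear $\fa$
it was shown in \cite{EFHPS2}. Anisotropic and stochastic versions are in
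\cite{FP,XZ}.

\subsection{The Glauber+Zero-range process and the main result}

In the particle system, a site holding $k$ particles sends one of them to each
neighbor at rate $N^2g(k)$. Particles are also created and annihilated at rates
of order $K$. For fixed $K$, the hydrodynamic equation is \eqref{AC}. The main
theorem of \cite{EFHPS1} states that the empirical density converges to the step
function with values $\alpha_\pm$ on the two sides of $\Ga_t$. It assumes a
spectral gap bound for the Zero-range dynamics, and that $K=K(N)\to\infty$ with
$K\le\delta(\log N)^{\sigma/2}$ for a certain $\sigma\in(0,1)$.
Theorem \ref{main} below gives this conclusion for $K\le\delta\log N$, with no
assumption on the gap.

\subsection{Probabilistic and PDE arguments}

We estimate the entropy of the law $\mu$ of the process relative to the product
measure $\nu$ whose profile solves \eqref{AC}. The entropy production is a sum
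of local functions $F_x$ that are centered and almost orthogonal to the particle
number. A Stein equation expresses $E_\mu[F_x]$ through the change of $d\mu/d\nu$
when one particle is added near $x$. The Zero-range Dirichlet form measures
exactly how much it matters \emph{where} a particle is added. We therefore add
it at a distant empty site instead. This replaces $F_x$ by two products, each of
an almost centered function near $x$ and a bounded centered function of the
distant site. After averaging, Hoeffding's inequality controls these products.

In the PDE part, we use that the theorem only concerns points at a positive
distance from the interface. For generation, it is then enough to compare with
spatially constant solutions. For propagation, one family of barriers suffices,
and it needs no terms for an initial layer.

Only textbook facts are quoted: the entropy and Hoeffding inequalities, the
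maximum principle, basic properties of the distance to a smooth hypersurface,
and the classical regularity theory of uniformly parabolic equations, as stated
in Proposition \ref{LSU}.

\subsection{Comparison with earlier work}

As in \cite{FT,EFHPS1}, we combine Yau's relative entropy method \cite{Y} with a
sharp interface limit. The Boltzmann-Gibbs principle of \cite{EFHPS1} concerns
time integrals. Its proof uses two truncations, the Feynman-Kac formula, a
Rayleigh estimate with the spectral gap, the equivalence of ensembles and
Cram\'er-type tail asymptotics. Related schemes treat Glauber+Kawasaki dynamics
with speed change \cite{FMST} and of non-gradient type \cite{F}. Taking the
continuum solution as the reference profile follows \cite{Y,F}, and the range
$K\le\delta\log N$ was reached for exclusion models in \cite{F}. For simple
exclusion, correlation functions even allow a small power of $N$ \cite{Bo,KS}.

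From Jara and Menezes \cite{JM} we take the plan of retaining the Dirichlet form
in Yau's inequality, and of reducing the entropy production, at a fixed time, to
products of two block averages. See also \cite{GJS} for a Boltzmann-Gibbs
principle in equilibrium without a spectral gap. In \cite{JM}, the production is
a polynomial in centered occupation variables from the outset. This fails for
nonlinear Zero-range rates, and it was remarked in \cite{EFHPS1} that the method
seemed not to apply. Our contribution is Lemma \ref{move}, which supplies the
missing product structure. The equation solved on the way is the standard one of
the Stein-Chen method for birth-death chains \cite{Ch75,BX}. Other quantitative
approaches to nonlinear diffusion are \cite{MMM}, for attractive Zero-range
processes without reaction in $d\le2$, and the multi-scale analysis of \cite{LS}
for gradient exclusion processes.

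The two-term profile in our barriers is that of \cite{AHM,EFHPS2}. Displacing it
by a fixed distance and lifting it by a multiple of $K^{-1/2}$ is a device from
the viscosity approach to front propagation \cite{ESS,BS}. We do not recover the
bound $O(K^{-1/2})$ on the width of the layer found in \cite{EFHPS1,EFHPS2},
which is not part of the main theorem.

\subsection{Outline of the paper}

Section \ref{sec:model} describes the model and deduces Theorem \ref{main} from
an entropy bound, Theorem \ref{ent}, and a PDE limit, Theorem \ref{pde}.
Section \ref{sec:apriori} records derivative bounds and states the
Boltzmann-Gibbs principle, Theorem \ref{BG}. Sections \ref{sec:ent},
\ref{sec:pde} and \ref{sec:BG} prove Theorems \ref{ent}, \ref{pde} and \ref{BG},
respectively.

\section{Model and main results}\label{sec:model}

\subsection{Glauber+Zero-range processes}\label{sec:process}

Let $\mathcal X_N=\Z_+^{\T^d_N}$. For $\eta\in\mathcal X_N$, write $\eta^{x,\pm}$
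for $\eta$ with one particle added or removed at $x$, and $\eta^{x,y}$ for $\eta$
with one particle moved from $x$ to $y$. The process $\eta^N(t)$ has generator
$L_N=N^2L_{ZR}+KL_G$, where
\begin{align*}
L_{ZR}\Phi(\eta)&=\sum_{x}\sum_{y:\,|y-x|=1}g(\eta_x)\{\Phi(\eta^{x,y})-\Phi(\eta)\},\\
L_G\Phi(\eta)&=\sum_x\sum_\pm c_x^\pm(\eta)\{\Phi(\eta^{x,\pm})-\Phi(\eta)\}.
\end{align*}
Here $g(0)=0$ and $g(k)>0$ for $k\ge1$. The rates
$c^\pm_x(\eta)=c^\pm(\eta_{\cdot+x})$ are translates of functions $c^\pm$ of the
sites in a cube $\La=\{-r,\dots,r\}^d$, and $c^-(\eta)=0$ if $\eta_0=0$. We put
\[
\ell=2r+1,\qquad \La_x=x+\La,\qquad m_x=1+\sum_{z\in\La_x}\eta_z .
\]

For $0\le\fa<\fa^*:=\liminf_{k\to\infty}g(k)$, consider the probability on $\Z_+$
with weights proportional to $\fa^k/(g(1)\cdots g(k))$, and let $\rho(\fa)$ be
its mean. The hypotheses on $g$, labelled as in \cite{EFHPS1}, are:
\begin{itemize}
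\item[(De)] $\fa^*>0$, and $\rho(\fa)\to\infty$ as $\fa\uparrow\fa^*$.
\item[(LG)] $g(k)\le Ck$ for all $k$.
\end{itemize}
Thus $\rho(\cdot)$ has an increasing inverse $\fa:[0,\infty)\to[0,\fa^*)$. We
write $\nu_\rho$ for the above probability with mean $\rho$, and also for its
products. For $\rho>0$ its variance is $\fa(\rho)/\fa'(\rho)$. Set
$f(\rho)=E_{\nu_\rho}[c^+-c^-]$. The hypotheses on the Glauber part are:
\begin{itemize}
\item[(P)] $c^\pm\ge0$.
\item[(BR)] $c^+(\eta)g(\eta_0+1)$ and $c^-(\eta^{0,+})/g(\eta_0+1)$ are bounded.
\item[(BS)] $f$ has exactly three positive zeros $\alpha_-<\alpha_*<\alpha_+$,
with $f'(\alpha_\pm)<0<f'(\alpha_*)$, and
$\int_{\alpha_-}^{\alpha_+}f(\rho)\fa'(\rho)\,d\rho=0$.
\end{itemize}
Since $\fa^*>0$, we have $\inf_{k\ge1}g(k)>0$. Hence $c^+\le C$ and
$c^-\le C\eta_0$. The functions $\fa$ and $f$ are smooth on $(0,\infty)$.

We collect some elementary properties of these measures. Let
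$I\subset(0,\infty)$ be a compact interval. Since
$\nu_\rho(k+1)/\nu_\rho(k)=\fa(\rho)/g(k+1)$ and $\max_I\fa<\liminf g$, there are
$c,C>0$ with
\begin{equation}\label{tail}
\nu_\rho(k+j)\le Ce^{-cj}\nu_\rho(k),\qquad \nu_\rho(0),\,\nu_\rho(1)\ge c
\qquad(\rho\in I,\ j,k\ge0).
\end{equation}
For $u:\T^d_N\to I$, let $\nu=\nu_{u(\cdot)}=\bigotimes_x\nu_{u_x}$. With the
notation $\Phi^x(\eta)=\Phi(\eta^{x,+})$, the same ratio gives
\begin{equation}\label{ibp}
E_\nu[g(\eta_x)\Phi]=\fa(u_x)E_\nu[\Phi^x].
\end{equation}
By \eqref{tail}, $m_x$ has a uniformly bounded exponential moment under $\nu$.
So, if $|\Phi|$ is at most a constant times $m_x$, the inequality
$e^t\le1+t+t^2e^{|t|}$ yields
\begin{equation}\label{mgf}
E_\nu[e^{s\Phi}]\le\exp\{sE_\nu[\Phi]+Cs^2\}\qquad\text{for }|s|\le c.
\end{equation}
Constants $c,C>0$ may change from line to line. They never depend on $N$ or $K$.
Finally, $H(\mu|\nu)=E_\mu[\log(d\mu/d\nu)]$ satisfies the entropy inequality
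\cite[Appendix 1.8]{KL}
\begin{equation}\label{EI}
E_\mu[\Phi]\le H(\mu|\nu)+\log E_\nu[e^\Phi].
\end{equation}

\subsection{Main results}

We keep the conditions of \cite{EFHPS1} on the initial profile.
\begin{itemize}
\item[(BIP)] $u_0\in C^5(\T^d)$ is positive, and $\Ga_0=\{u_0=\alpha_*\}$ is a
closed $C^{5+\theta}$ hypersurface, $\theta>0$, on which $\nabla u_0\ne0$.
\end{itemize}
Let $\{\Ga_t\}_{0\le t\le T}$ be a smooth solution, starting from $\Ga_0$, of
\begin{equation}\label{MCF}
V=\lambda_0\kappa,\qquad
\lambda_0=\frac{\int_{\alpha_-}^{\alpha_+}\fa'(u)\sqrt{W(u)}\,du}
{\int_{\alpha_-}^{\alpha_+}\sqrt{W(u)}\,du},\qquad
W(u)=\int_u^{\alpha_+}f(s)\fa'(s)\,ds.
\end{equation}
Here $V$ is the normal velocity and $\kappa$ is the sum of the principal
curvatures. Let $D_t^\pm$ be the two sides of $\Ga_t$, continued from
$D_0^\pm=\{\pm(u_0-\alpha_*)>0\}$, and let $\chi_{\Ga_t}=\alpha_\pm$ on $D^\pm_t$.

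Let $u^K$ solve \eqref{AC} with $u^K(0,\cdot)=u_0$. Write $\mu^N_t$ for the law
of $\eta^N(t)$, and put
\[
\nu^N_t=\nu_{u^K(t,\cdot/N)},\qquad
\langle\alpha^N(t),\phi\rangle=N^{-d}\sum_x\eta^N_x(t)\phi(x/N).
\]

\begin{thm}\label{main}
Let $d\ge2$ and assume (De), (LG), (P), (BR), (BS) and (BIP). Suppose that
$H(\mu^N_0|\nu^N_0)=O(N^{d-\epsilon})$ for some $\epsilon>0$. There is
$\delta=\delta(\epsilon,T)>0$ such that, if $K=K(N)\to\infty$ and
$1\le K\le\delta\log N$, then for all $t\in(0,T]$ and $\phi\in C(\T^d)$,
\[
\lim_{N\to\infty}\E\Big|\langle\alpha^N(t),\phi\rangle
-\int_{\T^d}\chi_{\Ga_t}\phi\,dv\Big|=0 .
\]
In particular, the convergence holds in probability.
\end{thm}

\begin{rem}\rm
This contains \cite[Theorem 2.1]{EFHPS1}, because $(\log N)^{\sigma/2}\le\log N$
for $N\ge3$. The spectral gap condition (SP) and the product form of $c^\pm$
assumed there are not needed. As there, the rates and $u_0$ are regarded as
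fixed, and constants may depend on them.
\end{rem}

The probabilistic and the PDE parts of the proof are the next two theorems. In
both, the rates and $u_0$ are as in Theorem \ref{main}.

\begin{thm}\label{ent}
There are $C_*$ and $N_0$ such that, for $N\ge N_0$, $1\le K\le N^{1/4}$ and
$t\ge0$,
\[
H(\mu^N_t|\nu^N_t)\le e^{C_*Kt}\big\{H(\mu^N_0|\nu^N_0)+N^{d-1/3}\big\}.
\]
\end{thm}

\begin{thm}\label{pde}
For $t\in(0,T]$, we have $u^K(t,\cdot)\to\chi_{\Ga_t}$ as $K\to\infty$, uniformly
on compact subsets of $\T^d\setminus\Ga_t$.
\end{thm}

\subsection{Proof of Theorem \ref{main}}

From now on, $I=[u_1,u_2]\subset(0,\infty)$ is a fixed interval whose interior
contains $\alpha_\pm$ and the range of $u_0$. By (BS), $f(u_1)>0>f(u_2)$, so $u^K$
takes values in $I$ by the maximum principle.

Take $\delta=\min(\epsilon,1/3)/(2C_*T)$. Then Theorem \ref{ent} gives
$H(\mu^N_t|\nu^N_t)=o(N^d)$. Let $X=\sum_x\phi(x/N)\{\eta_x-u^K(t,x/N)\}$. By
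\eqref{mgf} and independence, $E_{\nu^N_t}[e^{s|X|}]\le2e^{Cs^2N^d}$ for small
$s>0$. So \eqref{EI} gives
\[
N^{-d}E_{\mu^N_t}|X|\le\frac{H(\mu^N_t|\nu^N_t)+\log2}{sN^d}+Cs .
\]
Letting $N\to\infty$ and then $s\downarrow0$, we see that the left side tends to
zero. Finally, $u^K$ is bounded and $\Ga_t$ is a compact null set. Hence Theorem
\ref{pde} implies
$N^{-d}\sum_x\phi(x/N)u^K(t,x/N)\to\int\chi_{\Ga_t}\phi\,dv$. \qed

\section{A priori estimates and a static `Boltzmann-Gibbs' principle}
\label{sec:apriori}

\subsection{Bounds on derivatives}

We quote the following classical result. It concerns an equation with no large
parameter.

\begin{prop}[\cite{LSU}]\label{LSU}
Let $\fa,f$ be smooth near $I=[u_1,u_2]$, with $\fa'>0$ and $f(u_1)>0>f(u_2)$.
Let $U_0:\R^d\to I$ be periodic with $\|U_0\|_{C^3}\le M$. Then
$\partial_sU=\Delta\fa(U)+f(U)$, $U(0,\cdot)=U_0$, has a unique periodic
classical solution with values in $I$. Its parabolic H\"older norm
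$\|U\|_{C^{5/4,\,5/2}([0,\infty)\times\R^d)}$ is bounded in terms of
$d,\fa,f,I,M$ only.
\end{prop}

Existence is in \cite[Theorem V.8.1]{LSU}. The bound is the H\"older estimate
\cite[Theorem III.10.1]{LSU}, followed by two applications of the Schauder
estimate \cite[Theorem IV.10.1]{LSU} to
$\partial_s\fa(U)=\fa'(U)\{\Delta\fa(U)+f(U)\}$. These are local estimates, used
on cylinders of unit size, so neither the period nor the time enters.

For $K\ge1$, the proposition applies to $U(s,\xi)=u^K(s/K,\xi/\sqrt K)$ with
$M=\|u_0\|_{C^3}$. Hence $w=\fa(u^K)$ satisfies, for all $t\ge0$,
\begin{equation}\label{der}
\begin{gathered}
|\nabla w|\le CK^{1/2},\qquad|\partial_tw|+|\nabla^2w|\le CK,\\
|\nabla^2w(t,v)-\nabla^2w(t,v')|\le CK^{5/4}|v-v'|^{1/2}.
\end{gathered}
\end{equation}

\subsection{A static `Boltzmann-Gibbs' principle}

Let $\nu=\nu_{u(\cdot)}$ with an arbitrary $u:\T^d_N\to I$. For a probability
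$\mu=h\nu$, recall that $h^y(\eta)=h(\eta^{y,+})$, and define
\[
\cD_{y,z}=E_\nu\Big[\big(\sqrt{h^y}-\sqrt{h^z}\big)^2\Big],\qquad
\cD(\mu|\nu)=\sum_{y,z:\,|y-z|=1}\cD_{y,z}.
\]
By \eqref{ibp},
\begin{equation}\label{dir}
E_\nu\Big[g(\eta_y)\big(\sqrt{h(\eta^{y,z})}-\sqrt{h(\eta)}\big)^2\Big]
=\fa(u_y)\cD_{y,z}.
\end{equation}
So $\cD(\mu|\nu)$ is comparable to the Zero-range Dirichlet form of $\sqrt h$.

\begin{thm}\label{BG}
Let $n$ be an integer with $1\le n\le N/(3\ell)$. For each $x\in\T^d_N$, let $F_x$
be a function of $\{\eta_z\}_{z\in\La_x}$ such that
\begin{equation}\label{BGhyp}
|F_x|\le m_x,\qquad E_\nu[F_x]=0,\qquad\big|E_\nu[F_xm_x]\big|\le1/n.
\end{equation}
Then, with $C$ depending only on $d,g,r,I$, every $\mu$ with $H(\mu|\nu)<\infty$
satisfies
\[
\sum_xE_\mu[F_x]\le C\Big\{H(\mu|\nu)+\frac{N^d}n+n^5\cD(\mu|\nu)\Big\}.
\]
\end{thm}

The proof is in Section \ref{sec:BG}.

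\section{The particle system follows the PDE: Proof of Theorem \ref{ent}}
\label{sec:ent}

We drop the superscript $N$ and write $H(t)=H(\mu_t|\nu_t)$. We may assume that
$H(0)<\infty$. Put $u_x=u^K(t,x/N)$, $w_x=\fa(u_x)$ and
$\Delta^Nw_x=N^2\sum_{y:\,|y-x|=1}(w_y-w_x)$.

\subsection{Computation of the entropy production}

Define
\begin{align*}
A_x&=c_x^+(\eta^{x,-})\frac{g(\eta_x)}{w_x}-c_x^+(\eta)
+c_x^-(\eta^{x,+})\frac{w_x}{g(\eta_x+1)}-c_x^-(\eta),\\
R_x&=\Delta^Nw_x\Big(\frac{g(\eta_x)}{w_x}-1\Big)+KA_x
-\frac{\partial_tw_x}{w_x}(\eta_x-u_x),
\end{align*}
where the first term of $A_x$ is zero if $\eta_x=0$. By \eqref{ibp}, with
$\nu=\nu_t$,
\begin{equation}\label{adj}
\begin{aligned}
E_\nu\big[(g(\eta_x)/w_x-1)\Phi\big]&=E_\nu[\Phi^x-\Phi],\\
E_\nu[A_x\Phi]&=\sum_\pm E_\nu\big[c^\pm_x\{\Phi(\eta^{x,\pm})-\Phi(\eta)\}\big].
\end{aligned}
\end{equation}
The next lemma is Yau's inequality, in the form used in \cite{JM}.

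\begin{lem}\label{yau}
We have
\[
H(t)+cN^2\int_0^t\cD(\mu_s|\nu_s)\,ds\le H(0)+\int_0^t\sum_xE_{\mu_s}[R_x]\,ds,
\]
and the right side is locally bounded in $t$.
\end{lem}

\begin{proof}
Let $h=d\mu_t/d\nu_t$. Use $a\log(b/a)\le b-a-(\sqrt b-\sqrt a)^2$, discard the
squares coming from $L_G$, and apply \eqref{dir} to the others. This gives
\[
H'(t)=E_{\mu_t}[L_N\log h-\partial_t\log\nu_t]
\le E_{\nu_t}[L_Nh]-E_{\mu_t}[\partial_t\log\nu_t]-cN^2\cD(\mu_t|\nu_t).
\]
By \eqref{ibp} and summation by parts,
\[
N^2E_{\nu_t}[L_{ZR}h]=N^2\sum_{x,y:\,|x-y|=1}w_xE_{\nu_t}[h^y-h^x]
=\sum_x\Delta^Nw_x\,E_{\nu_t}[h^x-h].
\]
Also $\partial_t\log\nu_t(\eta)=\sum_x(\partial_tw_x/w_x)(\eta_x-u_x)$. By
\eqref{adj}, we conclude that
$H'(t)+cN^2\cD(\mu_t|\nu_t)\le\sum_xE_{\mu_t}[R_x]$.

To justify this on the infinite state space, fix $N$ and $K$ and let
$|\eta|=\sum_x\eta_x$. Condition $\mu_0$ on $\{|\eta|\le M\}$ and suppress
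creations when $|\eta|=M$. The computation is valid for this finite chain, up to
an extra term of at most $CKN^d$ times the probability that $|\eta|=M$. With or
without the cutoff, the particle number is dominated by its initial value plus a
Poisson process of rate $CKN^d$. Moreover $E_{\mu_0}|\eta|<\infty$ by \eqref{EI},
and $R_x$ grows at most linearly in $|\eta|$. So, as $M\to\infty$, the extra term
vanishes, and the right side of the integrated inequality converges to the
stated, locally bounded, expression. The left side is lower semicontinuous by
Fatou's lemma.
\end{proof}

\begin{lem}\label{cons}
For $1\le K\le N^{1/4}$,
\[
|R_x|\le CKm_x,\qquad E_{\nu_t}[R_x]=0,\qquad
\big|E_{\nu_t}[R_xm_x]\big|\le CKN^{-1/3}.
\]
\end{lem}

\begin{proof}
The first bound follows from (LG), (BR) and \eqref{der}. The second statement is
\eqref{adj} with $\Phi=1$. Now take $\Phi=m_x$ in \eqref{adj}, and recall that
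$\eta_x$ has variance $w_x/\fa'(u_x)$. With \eqref{AC}, we get
\begin{align*}
E_{\nu_t}[R_xm_x]&=\Delta^Nw_x+KE_{\nu_t}[c_x^+-c_x^-]-\partial_tu_x\\
&=\big\{\Delta^Nw_x-\Delta w(t,x/N)\big\}
+K\big\{E_{\nu_t}[c_x^+-c_x^-]-f(u_x)\big\}.
\end{align*}
By \eqref{der}, the first bracket is $O(K^{5/4}N^{-1/2})$. The expectation in the
second is a smooth function of $\{u_z\}_{z\in\La_x}$, and equals $f(u_x)$ when
these values coincide. So the second bracket is $O(K^{1/2}N^{-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{ent}}

Let $n=\lfloor N^{1/3}\rfloor$. By Lemma \ref{cons}, the functions
$F_x=R_x/(CK)$ satisfy \eqref{BGhyp}. For large $N$, Theorem \ref{BG} gives
\[
\sum_xE_{\mu_s}[R_x]\le CK\big\{H(s)+N^{d-1/3}+N^{5/3}\cD(\mu_s|\nu_s)\big\}.
\]
Since $KN^{5/3}\le N^{23/12}=o(N^2)$, the last term is absorbed by the left side
in Lemma \ref{yau}. Thus
\[
H(t)\le H(0)+C_*K\int_0^t\{H(s)+N^{d-1/3}\}\,ds,
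\]
and Gronwall's lemma applies. \qed

\section{Generation and propagation of the interface: Proof of Theorem
\ref{pde}}\label{sec:pde}

Put $\e=K^{-1/2}$, $\beta=\fa^{-1}$ and $b=f\circ\beta$. The function
$w=\fa(u^K)$ takes values in $J=\fa(I)$ and solves
\[
\cL w:=\beta'(w)\partial_tw-\Delta w-\e^{-2}b(w)=0 .
\]
On $J$, the function $\beta'$ is bounded above and below by positive constants.
The zeros of $b$ are $w_\pm=\fa(\alpha_\pm)$ and $w_*=\fa(\alpha_*)$. By (BS),
$b'(w_\pm)<0$ and $\int_{w_-}^{w_+}b=0$.

\subsection{The standing wave and its corrector}

\begin{lem}\label{wave}
There are smooth functions $q,p$ on $\R$, with $q'>0$ and $q(\pm\infty)=w_\pm$,
such that
\begin{equation}\label{qp}
q''+b(q)=0,\qquad p''+b'(q)p=(\lambda_0\beta'(q)-1)q'.
\end{equation}
The functions $q',q'',p,p',p''$ decay exponentially at $\pm\infty$.
\end{lem}

\begin{proof}
The function $B(s)=\int_s^{w_+}b$ is positive on $(w_-,w_+)$, and $\sqrt{B(s)}$ is
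comparable there to $(s-w_-)(w_+-s)$. Let $q$ solve $q'=\sqrt{2B(q)}$,
$q(0)=w_*$. It has the stated properties. Since $B(\fa(u))=W(u)$, the
substitution $u=\beta(q(z))$ in \eqref{MCF} gives
$\lambda_0=\int_\R(q')^2\big/\int_\R\beta'(q)(q')^2$. Therefore
\[
j(z):=\int_{-\infty}^z(\lambda_0\beta'(q)-1)(q')^2
=-\int_z^\infty(\lambda_0\beta'(q)-1)(q')^2 .
\]
For $z\le0$, the first expression gives
$|j|\le C\int_{w_-}^{q}\sqrt{B}\le C(q-w_-)^2\le C(q')^2$. The second gives
$|j|\le C(q')^2$ for $z\ge0$ in the same way. Set
\[
p(z)=q'(z)\int_0^z\frac{j}{(q')^2}.
\]
As $q'''+b'(q)q'=0$, we have $p''+b'(q)p=j'/q'$, which is \eqref{qp}. Because
$j/(q')^2$ is bounded, $p$ and $p'$ decay exponentially. By \eqref{qp}, so does
$p''$.
\end{proof}

\subsection{Generation of the interface}

\begin{lem}\label{gen}
Let $t_\e=\e^{3/2}$. As $\e\downarrow0$, we have
$w_--o(\e)\le w(t_\e,\cdot)\le w_++o(\e)$ uniformly on $\T^d$, and
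$w(t_\e,\cdot)=w_\pm+o(\e)$ uniformly on compact subsets of $D_0^\pm$.
\end{lem}

\begin{proof}
For $y\in J\setminus\{w_*\}$, let $Y$ solve $Y'=(b/\beta')(Y)$, $Y(0)=y$. It
converges exponentially fast to $w_-$ if $y<w_*$, and to $w_+$ if $y>w_*$. So
$Y(t_\e/\e^2)=Y(\infty)+o(\e)$.

Regard $w$ as a periodic function on $\R^d$. Suppose that $w(0,\cdot)\le y$ on a
cube $Q$ with center $\bar v$ and side $2\varrho$. The difference
$\zeta=w-Y(t/\e^2)$ solves
\[
\partial_t\zeta=a_1\Delta\zeta+\e^{-2}a_2\zeta,
\]
where $a_1=1/\beta'(w)$ and $a_2$ is a difference quotient of $b/\beta'$. Choose
$M$, independent of $\e$, with $a_1+|a_2|\le M$. Then
\[
Z(t,v)=2|J|\,e^{Mt/\e^2-\varrho/\e}\sum_{i=1}^d\cosh\frac{v_i-\bar v_i}\e
\]
is a super solution of this linear equation. We have $Z\ge0\ge\zeta$ on $Q$ at
$t=0$, and $Z\ge|J|\ge\zeta$ on $\partial Q$. By the maximum principle,
\[
w(t_\e,\bar v)\le Y(t_\e/\e^2)+2d|J|\,e^{M/\sqrt\e-\varrho/\e}=Y(\infty)+o(\e).
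\]
The choice $y=\max J$ gives the upper bound on $\T^d$. For $\bar v$ in a compact
subset of $D_0^-$, one can take $y<w_*$ and $\varrho>0$ independent of $\bar v$,
which gives the upper bound $w_-+o(\e)$. The lower bounds follow in the same way,
with $-\zeta$ in place of $\zeta$.
\end{proof}

\subsection{Propagation of the interface}

Take the signed distance to $\Ga_t$, positive in $D_t^+$. Compose it with a
smooth nondecreasing function that is the identity on $[-d_0,d_0]$ and locally
constant outside $[-2d_0,2d_0]$. For small $d_0>0$, the result $\sd(t,v)$ is in
$C^{1,2}([0,T]\times\T^d)$, and
\begin{equation}\label{dist}
|\nabla\sd|=1\ \text{ where }|\sd|<d_0,\qquad
|\partial_t\sd-\lambda_0\Delta\sd|\le C|\sd|\ \text{ everywhere}.
\end{equation}
Indeed, $\partial_t\sd-\lambda_0\Delta\sd$ is Lipschitz in $v$, and \eqref{MCF}
says that it vanishes on $\Ga_t$; see \cite{Be}.

For $a\ne0$, choose a smooth function $k$ on $[0,T]\times\T^d$ with
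$|k-\Delta\sd|\le|a|$. With a constant $L>0$, define
\[
w^a(t,v)=q(z)+\e\{k(t,v)p(z)+a\},\qquad z=\frac{\sd(t,v)+ae^{Lt}}\e .
\]
For small $\e$, this function takes values in $J$.

\begin{lem}\label{prop}
There is $L>0$ such that, whenever $0<|a|e^{LT}\le d_0/2$, we have
$a^{-1}\cL w^a>0$ on $[0,T]\times\T^d$ for all sufficiently small $\e$.
\end{lem}

\begin{proof}
The $O(\cdot)$ terms below are uniform in $(t,v)$, but may depend on $a$ and $L$.
Where $|\nabla\sd|\ne1$, we have $|z|\ge d_0/(2\e)$, so $q''(z)$ and $p''(z)$ are
exponentially small in $1/\e$. Hence
\begin{align*}
\beta'(w^a)\partial_tw^a&=\e^{-1}\beta'(q)q'\,(\partial_t\sd+aLe^{Lt})+O(1),\\
\Delta w^a&=\e^{-2}q''+\e^{-1}(q'\Delta\sd+kp'')+O(1),\\
\e^{-2}b(w^a)&=\e^{-2}b(q)+\e^{-1}b'(q)(kp+a)+O(1).
\end{align*}
By \eqref{qp},
\[
\e\cL w^a=q'\big\{\beta'(q)(\partial_t\sd-\lambda_0k)+k-\Delta\sd\big\}
+a\big\{Le^{Lt}\beta'(q)q'-b'(q)\big\}+O(\e).
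\]
By \eqref{dist}, the first bracket is bounded in absolute value by
$C(|\sd|+|a|)\le C_1(\e|z|+|a|e^{Lt})$, where $C_1$ does not depend on $a,L,\e$.
Since $|z|q'(z)$ is bounded,
\[
\frac\e a\,\cL w^a\ge e^{Lt}\big(L\min_J\beta'-C_1\big)q'(z)-b'(q(z))-O(\e).
\]
Outside a bounded interval of $z$, the function $-b'(q(z))$ is bounded below by a
positive constant. On that interval, $q'$ is. So for large $L$, chosen
independently of $a$, the right side is at least $c-O(\e)$.
\end{proof}

\subsection{Proof of Theorem \ref{pde}}

Fix $a>0$ as in Lemma \ref{prop}. We first check that $w<w^a$ at time $t_\e$, for
small $\e$.

Where $\sd(0,v)\ge-a/2$, we have $z\ge a/(4\e)$ at time $t_\e$. There
$w^a=w_++\e a+o(\e)$, which exceeds $w$ by Lemma \ref{gen}. The remaining points
lie in a compact subset of $D_0^-$, where $w(t_\e,\cdot)=w_-+o(\e)$. On the other
hand, $w^a\ge w_-+\e a/2$ everywhere for small $\e$. Indeed, $|kp(z)|\le a/2$ for
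$z$ below some fixed $z_0$, while $q(z)\ge q(z_0)>w_-$ for $z\ge z_0$.

The strict inequality persists up to time $T$. At a first point of contact we
would have $w^a=w$, $\partial_tw^a\le\partial_tw$ and $\Delta w^a\ge\Delta w$.
This gives $\cL w^a\le\cL w=0$, contrary to Lemma \ref{prop}. The symmetric
argument applies to $w^{-a}$. Thus, for small $\e$,
\[
w^{-a}<w<w^a\qquad\text{on }[t_\e,T]\times\T^d .
\]
Given $t\in(0,T]$ and a compact subset of $D_t^+$ (or $D_t^-$), choose $a$ so
small that $ae^{LT}<|\sd(t,\cdot)|$ on it. Then both barriers converge uniformly
on this set to $w_+$ (or $w_-$). Since $u^K=\beta(w)$, the theorem follows. \qed

\section{The static `Boltzmann-Gibbs' principle: Proof of Theorem \ref{BG}}
\label{sec:BG}

Let $\nu$, $\mu=h\nu$, $n$ and $F_x$ be as in Theorem \ref{BG}. By \eqref{EI},
$E_\mu[m_x]<\infty$. Constants in this section depend only on $d,g,r,I$.

\subsection{A Stein equation}

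\begin{lem}\label{stein}
Fix $x$. There are functions $\psi_z$, $z\in\La_x$, of the sites in $\La_x$, such
that $|\psi_z|\le Cm_x/g(\eta_z+1)$ and
\begin{equation}\label{steq}
E_\nu[F_x\Phi]=\sum_{z\in\La_x}E_\nu[\psi_z(\Phi^z-\Phi)]
\qquad\text{whenever }E_\nu[m_x|\Phi|]<\infty .
\end{equation}
\end{lem}

\begin{proof}
Integrate out the variables of $F_x$ one at a time, and take successive
differences. Since $E_\nu[F_x]=0$, this gives $F_x=\sum_{z\in\La_x}\xi_z$, where
$|\xi_z|\le Cm_x$ and $\xi_z$ has mean zero in $\eta_z$ for all values of the
other variables. Freeze those variables, write $\pi=\nu_{u_z}$, and set
\[
\psi_z(k)=\frac1{\pi(k)}\sum_{j>k}\xi_z(j)\pi(j).
\]
By \eqref{tail}, $\pi(j)/\pi(k)\le Ce^{-c(j-k)}/g(k+1)$ for $j>k$. This proves the
bound on $\psi_z$. Moreover,
\[
\pi(k)\xi_z(k)=\pi(k-1)\psi_z(k-1)-\pi(k)\psi_z(k).
\]
For $k=0$ this holds with the first term on the right omitted, because $\xi_z$
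has mean zero. Multiplying by $\Phi$ and summing gives \eqref{steq}. The sums
converge absolutely by the bound on $\psi_z$ and \eqref{ibp}.
\end{proof}

Put $\Psi_x=\sum_{z\in\La_x}\psi_z$. The choice $\Phi=m_x$ in \eqref{steq} shows
that $E_\nu[\Psi_x]=E_\nu[F_xm_x]$. Thus
\begin{equation}\label{Psi}
|\Psi_x|\le Cm_x,\qquad|E_\nu[\Psi_x]|\le1/n .
\end{equation}

\subsection{Moving one particle}

For $i=0,1$, let $\theta^i_y=1(\eta_y=i)/\nu(\eta_y=i)$. These functions have mean
one under $\nu$, and they are uniformly bounded by \eqref{tail}. Both sides of
\begin{equation}\label{theta}
E_\nu[\theta^0_y\Phi^y]=E_\nu[\theta^1_y\Phi]
\end{equation}
equal $E_\nu[\Phi\,|\,\eta_y=1]$. Let also $\omega(m)=n^{-1}+m1(m>n)$.

\begin{lem}\label{move}
For $y\notin\La_x$,
\[
E_\mu[F_x]\le
E_\mu\big[F_x(1-\theta^0_y)+\Psi_x(\theta^1_y-\theta^0_y)+C\omega(m_x)\big]
+Cn^3\sum_{z\in\La_x}\cD_{y,z}.
\]
\end{lem}

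\begin{proof}
By \eqref{steq} with $\Phi=\theta^0_yh$, and by \eqref{theta} with
$\Phi=\Psi_xh$,
\begin{align*}
E_\mu[F_x\theta^0_y]&=\sum_{z\in\La_x}E_\nu[\psi_z\theta^0_y(h^z-h)],\\
E_\mu[\Psi_x(\theta^1_y-\theta^0_y)]&=\sum_{z\in\La_x}E_\nu[\psi_z\theta^0_y(h^y-h)].
\end{align*}
Subtracting, we obtain the identity
\begin{equation}\label{key}
E_\mu[F_x]=E_\mu\big[F_x(1-\theta^0_y)+\Psi_x(\theta^1_y-\theta^0_y)\big]
+\sum_{z\in\La_x}E_\nu[\psi_z\theta^0_y(h^z-h^y)].
\end{equation}
For $m,a,b\ge0$, we have
\[
m|a-b|\le n^3(\sqrt a-\sqrt b)^2+\omega(m)(a+b).
\]
This is clear if $m>n$, and follows from Young's inequality if $m\le n$.
Together with the bound on $\psi_z$, it gives
\[
|\psi_z\theta^0_y(h^z-h^y)|\le Cn^3\big(\sqrt{h^z}-\sqrt{h^y}\big)^2
+C\omega(m_x)\Big\{\frac{h^z}{g(\eta_z+1)}+\theta^0_yh^y\Big\}.
\]
By \eqref{ibp} and \eqref{theta}, the last term has $\nu$-expectation
\[
CE_\mu\Big[\frac{\omega(m_x-1)1(\eta_z\ge1)}{\fa(u_z)}+\omega(m_x)\theta^1_y\Big]
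\le CE_\mu[\omega(m_x)],
\]
since $\omega$ is nondecreasing. Inserting this in \eqref{key} proves the lemma.
\end{proof}

\subsection{Averaging along a line}

Let $e_1$ be the first unit vector. For $x\in\T^d_N$ and $|j|\le n$, put
$x_j=x+j\ell e_1$. Since $(2n+1)\ell\le N$, the cubes $\La_{x_j}$ are disjoint.
Their union is a box $Q_x$ with at most $Cn$ sites.

Apply Lemma \ref{move} to $F_{x_j}$ with $y=x_{-k}$, and average over
$1\le j,k\le n$. The average of the expectations on the right is
$n^{-1}E_\mu[S_x]$, where $S_x=XY+X'Y'+Z$ and
\begin{gather*}
X=\sum_{j=1}^nF_{x_j},\qquad X'=\sum_{j=1}^n\Psi_{x_j},\qquad
Z=C\sum_{j=1}^n\omega(m_{x_j}),\\
Y=\frac1n\sum_{k=1}^n(1-\theta^0_{x_{-k}}),\qquad
Y'=\frac1n\sum_{k=1}^n(\theta^1_{x_{-k}}-\theta^0_{x_{-k}}).
\end{gather*}
Any two sites $y,z\in Q_x$ are joined by a simple path in $Q_x$ with at most $Cn$
bonds. By the Cauchy-Schwarz inequality, $\cD_{y,z}$ is at most $Cn$ times the
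sum of $\cD_{y',z'}$ over the bonds $(y',z')$ of $Q_x$. Each bond lies in at most
$Cn$ of the boxes. Summing over $x$, we find
\begin{equation}\label{avg}
\sum_xE_\mu[F_x]\le\frac1n\sum_xE_\mu[S_x]+Cn^5\cD(\mu|\nu).
\end{equation}

We claim that, for some $\gamma>0$ independent of $n$ and $x$,
\begin{equation}\label{expS}
E_\nu[e^{\gamma S_x}]\le C.
\end{equation}
By H\"older's inequality, it suffices to treat the three terms of $S_x$
separately. Under $\nu$, the variable $X'$ is a sum of $n$ independent terms. By
\eqref{mgf} and \eqref{Psi}, $E_\nu[e^{sX'}]\le e^{|s|+Cns^2}$ for $|s|\le c$. The
variable $Y'$ is independent of $X'$, and is an average of $n$ independent,
bounded, centered terms. So $|Y'|\le C$, and Hoeffding's inequality gives
$\nu(\sqrt n\,|Y'|>t)\le2e^{-ct^2}$ for $t>0$. Integrating first over $X'$, we get
\[
E_\nu[e^{\gamma X'Y'}]\le CE_\nu\big[e^{C\gamma^2n(Y')^2}\big]\le C
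\]
for small $\gamma$. The same argument applies to $XY$. Finally, for small $s>0$,
\[
E_\nu[e^{s\omega(m_x)}]\le e^{s/n}\big(1+n^{-1}E_\nu[m_xe^{sm_x}]\big)\le e^{C/n}.
\]
By independence, $E_\nu[e^{\gamma Z}]\le C$. This proves \eqref{expS}.

Each box $Q_x$ meets at most $Cn$ others. A greedy coloring therefore splits
$\T^d_N$ into at most $Cn$ classes $\mathcal C$, such that the boxes $Q_x$,
$x\in\mathcal C$, are disjoint. Within a class, the $S_x$ are independent under
$\nu$. So \eqref{EI} and \eqref{expS} give
\[
\gamma\sum_{x\in\mathcal C}E_\mu[S_x]\le H(\mu|\nu)+C|\mathcal C|.
\]
Summing over the classes, we obtain $\sum_xE_\mu[S_x]\le C\{nH(\mu|\nu)+N^d\}$.
With \eqref{avg}, this proves Theorem \ref{BG}. \qed

\end{document}
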